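\documentclass[]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Uniform adiabatic approximation to the AQRM]{Uniform adiabatic approximation to the asymmetric quantum Rabi model: error bounds, conical intersections and geometric phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy surfaces of the asymmetric quantum Rabi model (AQRM) touch at conical intersections (CIs). The generalized adiabatic approximation (GAA) locates these points exactly, but its worst-case error does not tend to zero with the level number $n$. We derive an exact two-level equation for the AQRM and obtain from it a closed-form uniform adiabatic approximation (UAA), the arcsine of an expression containing two constraint polynomials. The UAA is exact at every CI, at zero qubit splitting and, above the lowest levels, at zero coupling. For splitting and bias in any bounded range, we prove that its error is $O(n^{-1/2})$ uniformly for couplings $0\le g^2\le\theta n$, with $\theta<1$. Away from the resonances of the uncoupled system the error is $O(n^{-1})$, and the relative error of the gap tends to zero even next to a CI. For all levels and every nonzero splitting we also prove that each crossing at $g>0$ is a nondegenerate cone, find the direction of its valley in closed form, and obtain the geometric phase of an arbitrary loop.
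\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model (QRM) couples a qubit to one mode of a quantized field \cite{Xie}. In superconducting circuits the qubit usually carries a tunable bias, which leads to the asymmetric quantum Rabi model (AQRM) \cite{Niemczyk,Yoshihara}. The spectrum of either model is given by the zeros of transcendental functions \cite{Braak,Zhong,Maciejewski}. The isolated Juddian solutions are simpler, being governed by the constraint polynomials \cite{LB2015,KRW}.

Closed-form approximations are therefore in wide use. Among them are the adiabatic approximation (AA) \cite{Irish2005}, van Vleck perturbation theory \cite{Hausinger} and the generalized rotating-wave approximation \cite{Irish2007,Zhang}. They do not locate exactly the conical intersections (CIs) that occur at integer bias \cite{BLZ}. Li, Ferri, Tilbrook and Batchelor \cite{GAA} remedied this by substituting a constraint polynomial for the Laguerre polynomial of the AA (see also \cite{GAA0}). They used the resulting generalized adiabatic approximation (GAA) to calculate geometric phases. The substitution comes without an error estimate. Its authors point out that it is inaccurate at weak coupling and nonzero bias, may fail far from integer bias, and produces false crossings at large qubit splitting.

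Rigorous asymptotic formulas for the $n$th level are known at fixed nonzero coupling. The three-term formula for the QRM has remainder $O(n^{-1/2+o(1)})$ \cite{BdMZ}, and the two-term formula for the AQRM has remainder $O(n^{-1/4})$ \cite{CFZ}. They are not uniform in the coupling and do not give the exact crossings. For the unbiased model, Batchelor and Li have recently identified the levels that meet at each crossing \cite{Rigidity}. Batchelor has constructed convergent matrix approximations from the constraint polynomials, again at zero bias, with bounds that are local in energy \cite{Toda}. At integer bias, the hidden symmetry \cite{MBB,RBW,RW} has been used to express the smallest gap opened by a change of bias, provided that the two crossing levels have different slopes \cite{Reveal}.

Here we obtain a uniform adiabatic approximation (UAA), which keeps the exact CIs and the closed form of the GAA and has a proven error bound. The bound holds for integer and non-integer bias, does not require a small qubit splitting, and is uniform from $g=0$ to $g$ of order $\sqrt n$. At fixed nonzero coupling it is $O(1/n)$. The derivation rests on monodromy, an approach taken for the QRM in \cite{CdC}. The inverse trigonometric form of the result is familiar from Floquet quasi-energies \cite{Shirley}. The new points are that its argument can be expressed through two constraint polynomials and that the error can be controlled.

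Section~\ref{sCI} introduces the model and the known facts that we use. Section~\ref{sUAA} derives the UAA and proves the error bounds. Section~\ref{sGP} treats the exact cones and their geometric phases, and Section~\ref{sEnd} concludes.

\section{Conical intersections in the AQRM}\label{sCI}

In units with $\hbar=\omega=1$ the Hamiltonian is
\begin{equation}
H=a^\dagger a+g\sigma_x(a^\dagger+a)+\frac{\Delta}{2}\sigma_z+\frac{\epsilon}{2}\sigma_x .
\end{equation}
The signs of $g,\Delta,\epsilon$ can be changed by real unitary transformations, so we take all three to be non-negative. The eigenvalues, counted with multiplicity, are $E_0\le E_1\le\cdots$. Let $l$ be an integer nearest to $\epsilon$. For $n\ge0$ we put
\begin{equation}
\begin{gathered}
\eta=\epsilon-l,\qquad m=n+l,\qquad N=n+l/2,\\
\delta=\Delta/2,\qquad y=4g^2,\qquad r=\tfrac12\sqrt{\Delta^2+\epsilon^2}.
\end{gathered}
\end{equation}
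The $n$th pair of levels is $E_{n,-}=E_{2N}$, $E_{n,+}=E_{2N+1}$.

The normalized constraint polynomial is $K_n^\epsilon=(-1)^nP_n/(n!)^2$, where $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
P_i=(iy+\delta^2-i^2-i\epsilon)P_{i-1}-i(i-1)(n-i+1)\,y\,P_{i-2}.
\end{equation}
We use three results of Kimoto, Reyes-Bustos and Wakayama \cite{KRW}, stated for $g,\Delta>0$.
\begin{itemize}
\item[(K1)] An energy $E$ is a degenerate eigenvalue if and only if $\epsilon=l$ and, for some $n$, $E=N-g^2$ and $K_n^l=0$. Its multiplicity is then two.
\item[(K2)] At $\epsilon=l$ one has $P_n=\det(\delta^2+yD_n+S)$. Here $D_n=\operatorname{diag}(1,\dots,n)$, and $S$ is real, symmetric, tridiagonal and independent of $y,\delta$, with nonzero entries next to the diagonal.
\item[(K3)] One has $(-1)^lK_m^{-l}=(n!/m!)\,(\det\mathsf A)\,K_n^l$ with $\det\mathsf A>0$. The $l\times l$ tridiagonal matrix $\mathsf A$ has entries $\mathsf A_{ii}=y+\delta^2/(n+i)-l+2i-1$, $\mathsf A_{i,i+1}=1$ and $\mathsf A_{i+1,i}=-i(l-i)$.
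\end{itemize}

These facts determine which levels meet, by a continuation argument like the one used at zero bias in \cite{Rigidity}. By (K2), the roots of $K_n^l$ in $y$ are the eigenvalues of the Jacobi matrix $-D_n^{-1/2}(\delta^2+S)D_n^{-1/2}$. They are therefore simple, and they decrease to $-\infty$ as $\delta$ grows. A positive root can thus be followed down to $\delta=0$. By (K1), the number of eigenvalues below $N-g^2$ is constant along the way, and at $\delta=0$ it equals $n+m$. Hence the positive roots of $K_n^l$ give precisely the points where $E_{n,-}=E_{n,+}$.

Since $P_n=\prod_{i=1}^n[\delta^2-i(i+l)]$ at $y=0$, a positive root also requires $\delta^2<nm$. Thus $r<N$ at every crossing.

\section{Uniform adiabatic approximation to the AQRM}\label{sUAA}

\subsection{Adiabatic and generalized adiabatic approximations}

The GAA energies are \cite{GAA}
\begin{equation}\label{gaa}
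\begin{gathered}
E^{\rm GAA}_{n,\pm}=N-g^2\pm\tfrac12\sqrt{\eta^2+\Omega^2},\\
\Omega=\Delta\, e^{-2g^2}(-2g)^l\sqrt{n!/m!}\;K_n^\epsilon .
\end{gathered}
\end{equation}
The AA has the Laguerre polynomial $L_n^l(y)$ in place of $K_n^\epsilon$.

Neither is uniformly accurate at high levels. At $g=0$ the spectrum consists of the numbers $i\pm r$ with $i=0,1,\dots$, and counting them gives
\begin{equation}\label{gzero}
E_{n,\pm}=N\pm\dist(r-l/2,\mathbb Z)\qquad(N\ge r).
\end{equation}
For $l\ge1$ both approximations give $N\pm|\eta|/2$ instead. At $\Delta=\epsilon=1$, for example, the error is $(\sqrt2-1)/2$ for every $n\ge1$. For $\epsilon=g=0$ the GAA half-splitting tends to $|\sin\pi\delta|/\pi$ rather than to $\dist(\delta,\mathbb Z)$. To see what is missing, we derive an exact counterpart of Eq.~(\ref{gaa}).

\subsection{Exact two-level equation}\label{sExact}

Let $g>0$, and put $x=E+g^2$, $\alpha=x-\epsilon/2$ and $\beta=x+\epsilon/2$. We use the Bargmann representation $a^\dagger=z$, $a=\partial_z$, with $z=gw$. The two $\sigma_x$ components of an eigenfunction satisfy
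\begin{equation}\label{ode}
\begin{aligned}
(w+1)(u'+g^2u)&=\alpha u-\delta v,\\
(w-1)(v'-g^2v)&=\beta v-\delta u .
\end{aligned}
\end{equation}
The exponents are $0,\alpha$ at $w=-1$ and $0,\beta$ at $w=1$. We assume $\re\alpha,\re\beta>-1$, so that a single-valued solution is entire. The coefficients of the system are bounded at infinity, so an entire solution is of exponential type and lies in the domain of $H$. The eigenfunctions are therefore exactly the nonzero single-valued solutions.

Cut the plane along $(-\infty,-1]$ and $[1,\infty)$. With a scale $R>0$ to be chosen later, put
\begin{equation}\label{UV}
u=e^{-g^2w}\Big(\frac{1+w}{R}\Big)^{\alpha}U,\qquad
v=e^{g^2w}\Big(\frac{1-w}{R}\Big)^{\beta}V .
\end{equation}
Then
\begin{equation}\label{sys}
\begin{gathered}
U'=-\frac{\delta fV}{1+w},\qquad V'=\frac{\delta U}{(1-w)f},\\
f=e^{2g^2w}\Big(\frac{1-w}{R}\Big)^{\beta}\Big(\frac{1+w}{R}\Big)^{-\alpha}.
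\end{gathered}
\end{equation}
The system is invariant under the reflection $w\to-w$, $U\leftrightarrow V$, $\alpha\leftrightarrow\beta$.

Let $\phi_1$ be the Frobenius solution with exponent $\alpha$ at $-1$, normalized by $(U_1,V_1)\to(1,0)$. Let $\phi_2$ be the one with exponent $\beta$ at $1$, normalized by $(U_2,V_2)\to(0,1)$. Both are holomorphic in $x$ and $\epsilon$. Their Wronskian $T=U_1V_2-V_1U_2$ is independent of $w$.

For real $E>(\Delta+\epsilon)/2$ we have $T\neq0$. The proof extends a Riccati argument of \cite{Rigidity}. The case $\delta=0$ is trivial. Otherwise the ratio $h=v/u$ for $\phi_1$ starts from $h(-1)=0$, is initially positive, and obeys
\[
(1-w^2)h'=\delta(1+w)+[2g^2(1-w^2)-2x-\epsilon w]h+\delta(1-w)h^2 .
\]
On $-1<w<1$ the right side is positive at $h=0$ and negative at $h=1$. Hence $0<v/u<1$ for $\phi_1$ at $w=0$. By reflection $0<u/v<1$ for $\phi_2$, so the two solutions are independent.

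Let $M_1$ and $M_2$ denote anticlockwise continuation around $-1$ and $1$. Their determinants are $e^{2\pi\ii\alpha}$ and $e^{2\pi\ii\beta}$. Whenever $T\ne0$ we can therefore define $s_1,s_2$ by
\begin{equation}\label{mono}
\begin{aligned}
M_1\phi_1&=e^{2\pi\ii\alpha}\phi_1,& M_1\phi_2&=\phi_2-2\pi\ii\, e^{\ii\pi\alpha}s_1\phi_1,\\
M_2\phi_2&=e^{2\pi\ii\beta}\phi_2,& M_2\phi_1&=\phi_1-2\pi\ii\, e^{\ii\pi\beta}s_2\phi_2 .
\end{aligned}
\end{equation}
The combination $(\phi_1,\phi_2)\mathbf c$ is single-valued if and only if
\begin{equation}\label{B}
B\mathbf c=0,\qquad B=\begin{pmatrix}\sin\pi\alpha&-\pi s_1\\-\pi s_2&\sin\pi\beta\end{pmatrix}.
\end{equation}
This is the exact two-level equation. With $t=x-N$, the eigenvalues are the zeros of
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(t)=(-1)^l\det B=\sin^2\pi t-F(t),\\
F(t)=\sin^2\frac{\pi\eta}{2}+(-1)^l\pi^2s_1s_2 .
\end{gathered}
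\end{equation}

A real zero of $\Phi$ is multiple if and only if the eigenvalue is double (compare \cite{Toda} for the QRM). Indeed, a double eigenvalue means $B=0$, which gives a multiple zero. Conversely, suppose that $\det B$ has a multiple zero at $x_0$ while $B(x_0)\ne0$. A suitable column $\mathbf c(x)$ of the adjugate of $B$ has $\mathbf c(x_0)\ne0$ and $B\mathbf c=O((x-x_0)^2)$. Then both $\Psi=(\phi_1,\phi_2)\mathbf c$ and $\partial_x\Psi$ are single-valued at $x_0$. Together they solve a system with the same exponents and with bounded coefficients at infinity, so both lie in the domain of $H$. The relation $(H-E)\partial_x\Psi=\Psi$ then contradicts self-adjointness.

\subsection{Exact exceptional values}\label{sExc}

The constraint polynomials are special values of $s_1$ and $s_2$. Let $\alpha=n$ and $\xi=(1+w)/2$. Consider a local solution $\chi$ whose expansion begins with $e^{-g^2w}\sum_i(u_i,v_i)\xi^i$, where $v_0=1$. For $0\le i<n$, Eq.~(\ref{ode}) gives $u_i=\delta v_i/(n-i)$ and
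\[
(i+1)v_{i+1}=\Big(i+y-n-\epsilon+\frac{\delta^2}{n-i}\Big)v_i-yv_{i-1}.
\]
Thus $n!\,v_n$ is a tridiagonal determinant of order $n$. Multiplying row $i$ by $n-i$ and reversing the order of rows and columns produces the recurrence (\ref{rec}). Hence $v_n=(-1)^nK_n^\epsilon$.

At order $n$ the first equation in (\ref{ode}) forces a term $-\delta v_n\xi^n\log\xi$ in $e^{g^2w}u$, so that
\begin{equation}\label{log}
M_1\chi=\chi-2\pi\ii\,(-R/2)^n\,\delta\,K_n^\epsilon\,\phi_1 .
\end{equation}
The Wronskian of $\phi_1$ and $\chi$ in the variables (\ref{UV}), evaluated as $w\to-1$, is $e^{2g^2}(R/2)^\beta$. Therefore $\phi_2$ equals $Te^{-2g^2}(2/R)^\beta\chi$ plus a multiple of $\phi_1$. Comparison with Eq.~(\ref{mono}), followed by reflection, gives
\begin{equation}\label{anchor}
\begin{aligned}
s_1/T&=k_1:=\delta\, e^{-2g^2}(2/R)^{\epsilon}K_n^\epsilon&&\text{at }t=\eta/2,\\
s_2/T&=k_2:=\delta\, e^{-2g^2}(2/R)^{-\epsilon}K_m^{-\epsilon}&&\text{at }t=-\eta/2 .
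\end{aligned}
\end{equation}

\subsection{Uniform adiabatic approximation}

We shall show that $T$ is close to $1$ and that $s_1,s_2$ vary slowly with the energy. This suggests freezing them at the values (\ref{anchor}). We define the UAA by
\begin{equation}\label{uaa}
\begin{gathered}
E^{\rm UAA}_{n,\pm}=N-g^2\pm\rho,\qquad \rho=\frac1\pi\arcsin\sqrt G,\\
G=\sin^2\frac{\pi\eta}{2}+(-1)^l\,\frac{\pi^2\Delta^2}{4}\,We^{-4g^2}K_n^\epsilon K_{n+l}^{-\epsilon}.
\end{gathered}
\end{equation}
If $G$ lies outside $[0,1]$, the nearer endpoint is used in $\rho$. The factor
\begin{equation}\label{W}
W=\frac{(n!\,m!)^2}{\prod_\pm\Gamma(n+1+\epsilon/2\pm r)\,\Gamma(m+1-\epsilon/2\pm r)}
\end{equation}
does not depend on $g$. It is positive for $N\ge r$, and Stirling's formula gives $W=1+O(1/N)$ for bounded $\Delta,\epsilon$.

The UAA is exact in three situations.
\begin{itemize}
\item At $\Delta=0$ it gives $\rho=|\eta|/2$.
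\item At every crossing of the pair it gives $\rho=0$.
\item At $g=0$ we have $K_n^\epsilon=\prod_{i=1}^n[(i+\epsilon/2)^2-r^2]/i^2$. The reflection formula for $\Gamma$ gives
\[
\pi^2\delta^2WK_n^\epsilon K_m^{-\epsilon}=\sin\pi(r-\epsilon/2)\sin\pi(r+\epsilon/2).
\]
Hence $G=\sin^2\pi(r-l/2)$, which reproduces Eq.~(\ref{gzero}). This is the purpose of $W$.
\end{itemize}
Our main result bounds the error in between. Put $A=\max(1,g\sqrt N)$.

\begin{theorem}\label{main}
Fix $D>0$, $0<\theta<1$ and $d_0>0$. There are constants $C$ and $N_0$ such that the following holds whenever $N\ge N_0$, $0\le\Delta,\epsilon\le D$ and $0\le g^2\le\theta N$.

{\rm(a)} $|E_{n,\pm}-E^{\rm UAA}_{n,\pm}|\le CN^{-1/2}$.

{\rm(b)} If in addition $g\sqrt N+\dist\big(\sqrt{\Delta^2+\epsilon^2},\mathbb Z\big)\ge d_0$, then $0\le G<1$ and
\begin{equation}\label{errb}
|E_{n,\pm}-E^{\rm UAA}_{n,\pm}|\le\frac CN\min\big\{1,\ \rho\sqrt A\big\}.
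\end{equation}
\end{theorem}

The condition in (b) excludes only couplings $g<d_0/\sqrt N$, and only near a resonance of the uncoupled system. At any fixed $g>0$ the error is thus $O(1/n)$ for every $\Delta$ and $\epsilon$. For $\Delta=\epsilon=1$ it is $O(1/n)$ over the whole range of $g$ in the theorem, where the maximal GAA error is at least $(\sqrt2-1)/2$.

Since $A\le N$, Eq.~(\ref{errb}) also gives
\begin{equation}\label{rel}
E_{n,+}-E_{n,-}=2\rho\,\big[1+O(N^{-1/2})\big],
\end{equation}
however small the gap may be. In the region (b) the UAA therefore reproduces the slopes of the cones, in all directions, with vanishing relative error. It has no false crossings there, either within a pair or, because $\rho<1/2$, between pairs.

The next two subsections prove the theorem. We may assume $g>0$ and $N$ large. The letters $c,C$ denote positive constants that depend only on $D,\theta,d_0$ and may change from line to line.

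\subsection{Estimates for the tunnelling terms}\label{sEst}

Choose $R=N/A$ and put $\kappa=R^{-2}=\max(N^{-2},g^2/N)\le\theta$. We claim that
\begin{equation}\label{est}
T=1+O(1/N),\qquad |s_1|+|s_2|\le CA^{-1/2}
\end{equation}
throughout the complex domain $|x-N|\le4+R/2$, $|\epsilon-l|\le1$. In this domain $\re x-g^2\ge cN$. Indeed, $\re x-g^2$ is at least $N/4-4$ if $R\ge2$, and at least $(1-\theta)N-5$ if $R<2$.

\emph{The real axis.} For real $w$, on either side of the cut,
\[
\frac{\mathrm d}{\mathrm dw}\log|f|=2g^2+\frac{2\re x+w\re\epsilon}{w^2-1}.
\]
On $[0,1)$ this is at most $-cN/(1-w^2)$. On $(1,c'N]$, for a small constant $c'$, it is at least $cN/(w^2-1)$. On $[c'N,CN]$ the term containing $\epsilon$ has a bounded integral. With $Q(w)=|w-1|/(w+1)$ it follows that
\[
|f(\tilde w)/f(w)|\le C\,[Q(\tilde w)/Q(w)]^{cN}
\]
for $0\le w\le CN$ and $\tilde w$ between $1$ and $w$. Since $|\mathrm d\log Q|=2|\mathrm dw|/|w^2-1|$,
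\[
\int_1^w\Big|\frac{f(\tilde w)}{f(w)}\Big|\frac{|\mathrm d\tilde w|}{1+\tilde w}\le\frac{C|w-1|}{N}.
\]
Integrating the first equation in (\ref{sys}) from $w=1$ gives $|U_2/f|\le CN^{-1}|w-1|\sup|V_2|$, with the supremum taken between $1$ and $w$. The second equation then gives $|V_2'|\le CN^{-1}\sup|V_2|$. By Gronwall's inequality,
\begin{equation}\label{real}
|V_2-1|+|U_2/f|\le C|w-1|/N\qquad(0\le w\le CN).
\end{equation}
This bound and its reflection, taken at $w=0$, give $T=1+O(1/N)$.

\emph{A contour around both singularities.} Let $f_0$ be $f$ with $(1-w)^\beta$ replaced by the principal value of $(w-1)^\beta$. Put $U_0=e^{\pm\ii\pi\beta}U_2$ in the upper and lower half-planes respectively. Then $(U_0,V_2)$ is holomorphic off $(-\infty,1]$ and solves Eq.~(\ref{sys}) with $f_0$ in place of $f$. With $\zeta=w/R$ we have $f_0=e^{2Ap(\zeta)}b$, where
\[
\begin{gathered}
p(\zeta)=\zeta-\kappa^{-1/2}\operatorname{artanh}(\kappa^{1/2}/\zeta),\qquad
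p'(\zeta)=\frac{\zeta^2+1-\kappa}{\zeta^2-\kappa},\\
b=e^{2(g^2-A^2/N)w}\Big(\frac{w-1}{w+1}\Big)^{x-N}\Big(\frac{w-1}{R}\Big)^{\epsilon/2}\Big(\frac{w+1}{R}\Big)^{\epsilon/2}.
\end{gathered}
\]
Writing $\nu=2\sqrt\kappa\,\re\zeta$, we have $2\sqrt\kappa\,\re p=\nu-\operatorname{artanh}[\nu/(|\zeta|^2+\kappa)]$. Thus $\re p=0$ on the curve
\begin{equation}\label{oval}
|\zeta|^2+\kappa=\nu\coth\nu .
\end{equation}

The function $\nu\coth\nu=1+2\sum_{i\ge1}\nu^2/(\nu^2+\pi^2i^2)$ is concave in $\nu^2$. On each ray $\arg\zeta=\vartheta$, the left side of Eq.~(\ref{oval}) minus the right side is therefore convex in $|\zeta|^2$. It equals $\kappa-1<0$ at the origin and tends to $+\infty$, so it has exactly one zero, which is simple. Hence Eq.~(\ref{oval}) defines an oval $\zeta(\vartheta,\kappa)$, smooth in $\vartheta$ and in $\kappa\in[0,\theta]$. At $\kappa=0$ it is the unit circle. It encloses the segment $[-\sqrt\kappa,\sqrt\kappa]$, because $2\kappa<2\kappa\coth2\kappa$. By compactness it stays a fixed distance from that segment.

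On the oval write $2p=\ii\psi(\vartheta,\kappa)$, with $\psi$ real. The zeros of $p'$ are simple because $\kappa<1$, so compactness gives $|\partial_\vartheta\psi|+|\partial_\vartheta^2\psi|\ge c$.

On each half of the oval, $b$, $1/b$ and $\partial_\vartheta b$ are bounded. To see this, note that $(g^2-A^2/N)R=O(1)$ and $x-N=O(R)$, while $\log[(w-1)/(w+1)]$ and its $\vartheta$ derivative are $O(1/R)$.

Let $w_+>1$ and $w_-<-1$ be the real points of the oval. By Eq.~(\ref{real}), $U_0(w_+)=O(1/A)$ and $V_2(w_+)=O(1)$. In the variable $\vartheta$ the system has bounded coefficients, so $U_0$, $V_2$ and $\partial_\vartheta V_2$ are bounded on both halves. Moreover,
\[
U_0(w_-)=U_0(w_+)-\delta\int_0^{\pm\pi}e^{\ii A\psi}\,\frac{b\,V_2\,\partial_\vartheta w}{1+w}\,\mathrm d\vartheta .
\]
The amplitude in this integral and its derivative are bounded. Divide the range into a bounded number of intervals, on each of which $|\partial_\vartheta\psi|\ge c$ or $|\partial^2_\vartheta\psi|\ge c$. Integration by parts on the former and van der Corput's lemma \cite[Ch.~VIII]{Stein} on the latter give $U_0(w_-)=O(A^{-1/2})$.

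Let arrows denote values at $w_-$ reached from above and from below. We have $\phi_2^\uparrow=(M_1\phi_2)^\downarrow$. Taking the Wronskian with $\phi_2^\downarrow$ and using Eq.~(\ref{mono}) gives
\begin{equation}
-2\pi\ii\,s_1T=e^{-\ii\pi\epsilon}U_0^\uparrow V_2^\downarrow-e^{\ii\pi\epsilon}V_2^\uparrow U_0^\downarrow .
\end{equation}
This proves the bound on $s_1$, and shows that $s_1$ is real for real parameters. Only the boundedness of $|\epsilon|$ was used, so reflection gives the same for $s_2$. This establishes Eq.~(\ref{est}).

\emph{Consequences.} Now let the parameters be real, with $|t|\le2$, and put
\[
\mu=\sqrt A/N,\qquad k=|k_1|+|k_2|,\qquad d=|t|+|\eta| .
\]
Cauchy's inequality on discs of radius $1+R/2$ gives $\partial_ts_j=O(\mu)$ and $F',F''=O(1/N)$. Eqs.~(\ref{anchor}) and (\ref{est}) then yield
\begin{equation}\label{sk}
k\le CA^{-1/2},\qquad s_j(t)=k_j[1+O(1/N)]+O(\mu d).
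\end{equation}
Since $G=\sin^2(\pi\eta/2)+(-1)^l\pi^2Wk_1k_2$, we arrive at
\begin{equation}\label{close}
|F(t)-G|\le C\big(k^2/N+\mu kd+\mu^2d^2\big)\le C/N .
\end{equation}

\subsection{Error bounds}

\emph{Identification of the levels.} Since $F',F''=O(1/N)$, the function $\Phi$ has exactly five critical points in $|t|\le5/4$. They are $\tau_i=i/2+O(1/N)$ with $|i|\le2$, and they depend continuously on $\delta$. Let $\mathcal N_i$ be the number of eigenvalues with $t<\tau_i$, plus half the number with $t=\tau_i$.

The number $\mathcal N_i$ is locally constant in $\delta$. This is clear if $\tau_i$ is not an eigenvalue. If it is one, it is double by Section~\ref{sExact}. After a small change of $\delta$, the two eigenvalues either coincide, and then lie at $\tau_i$, or have $\tau_i$ strictly between them by Rolle's theorem. In both cases they contribute $1$.

At $\delta=0$ we have $\mathcal N_i=2N+1+i$, so this holds for all $\delta$. Let $t_-,t_+,t_*$ be the values of $t$ for $E_{2N},E_{2N+1},E_{2N+2}$. Then
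\begin{equation}\label{order}
\tau_{-1}\le t_-\le\tau_0\le t_+\le\tau_1\le t_*\le\tau_2 .
\end{equation}
Thus $\pm t_\pm$ lies within $O(1/N)$ of $[0,1/2]$, and $\sin^2\pi t_\pm=G+O(1/N)$ by Eq.~(\ref{close}). The function $\arcsin\sqrt{\cdot}$ is H\"older continuous with exponent $1/2$ on $[0,1]$. This proves part (a).

For part (b) we first show that
\begin{equation}\label{key}
c\,(\eta^2+k^2)\le G\le1-c .
\end{equation}
There are three ranges of the coupling to consider.

\emph{Large $g\sqrt N$.} We estimate $\det\mathsf A$ in (K3). On functions of $i\in\{1,\dots,l\}$ define
\[
(L\varphi)(i)=(l-i)[\varphi(i+1)-\varphi(i)]+(i-1)[\varphi(i)-\varphi(i-1)] .
\]
The operator $y+\delta^2/(n+i)+L$ has the same diagonal and the same products of opposite off-diagonal entries as $\mathsf A$, hence the same determinant.

Use the basis $n^{-j}\binom{i-1}{j}$, $0\le j<l$. Since $L$ lowers the degree of a polynomial, the matrix of $nL$ in this basis is bounded. So is the matrix of multiplication by $n/(n+i)$, by Newton's interpolation formula, because the $j$th difference of this function is $O(n^{-j})$. Consequently $\det\mathsf A=y^l[1+O(1/(ny))]$ for $ny\ge1$.

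For $A>1$ we have $R^2/4=N/y$ and $Ny=4A^2$. At $\epsilon=l$, (K3) therefore reads
\[
(-1)^lk_2=k_1\big[1+O(A^{-2}+N^{-1})\big].
\]
By Eqs.~(\ref{anchor}) and (\ref{est}) and Cauchy's inequality in $\epsilon$, we also have $\partial_\epsilon k_j=O(A^{-1/2})$. Hence, for all $|\eta|\le1/2$,
\[
|k_1-(-1)^lk_2|\le C\big[A^{-1/2}|\eta|+(A^{-2}+N^{-1})k\big].
\]
Now use $2(-1)^lk_1k_2=k_1^2+k_2^2-[k_1-(-1)^lk_2]^2$ and $2\eta^2\le\sin^2(\pi\eta/2)\le1/2$. Together with $k^2\le C/A$, these give Eq.~(\ref{key}) for $g\sqrt N\ge A_0$, where $A_0$ is a sufficiently large constant.

\emph{Small $g\sqrt N$.} For a normalized eigenvector $\Psi$ with $|t|\le2$, put $\Lambda=\|(a^\dagger a-N)\Psi\|$. If $g\sqrt N\le A_0$, the eigenvalue equation gives $\Lambda\le C+2g(N+1+\Lambda)^{1/2}$, so that
\begin{equation}\label{loc}
\|(a^\dagger a-N)\Psi\|\le C .
\end{equation}
By the Hellmann--Feynman theorem, $t_+$ then differs from its value at $g=0$ by at most $Cg\sqrt N$. At $g=0$ we have $2t_+\in\pm2r+\mathbb Z$. If $g\sqrt N\le A_1$, with $A_1$ a sufficiently small constant, the hypothesis of (b) gives $\dist(2t_+,\mathbb Z)\ge d_0/4$. Hence $c\le G\le1-c$, which implies Eq.~(\ref{key}).

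\emph{Intermediate $g\sqrt N$.} Let $A_1\le g\sqrt N\le A_0$. We claim that any two orthonormal eigenvectors, with shifted energies $x,\tilde x$ within distance $2$ of $N$, satisfy
\begin{equation}\label{gap}
\|B(x)\|\le C|x-\tilde x| .
\end{equation}

Restrict the Bargmann functions to the circle $|z|=\sqrt N$. The mean square on this circle weights the Fock state $|i\rangle$ by $N^i/i!$. After division by their maximum, these weights lie in $[0,1]$ and tend to $1$ for bounded $i-N$. By Eq.~(\ref{loc}), the two rescaled restrictions are orthonormal up to an error that tends uniformly to zero.

In the $w$ plane this circle has radius $R'=\sqrt N/g$. Both $R$ and $R'$ are comparable to $N$. For $|w|$ comparable to $N$ and complex $|x-N|\le4$, the functions $f^{\pm1}$ are bounded. Gronwall's inequality therefore carries the bounds on $U_j,V_j$ from the oval to the circle. By Eq.~(\ref{UV}) and $T=1+O(1/N)$, the matrix $Y=(R/R')^N(\phi_1,\phi_2)$ and its inverse are bounded on the circle. So is $\partial_xY$ for $|x-N|\le2$, by Cauchy's inequality.

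Write the two restrictions as $Y(x)\mathbf c$ and $Y(\tilde x)\tilde{\mathbf c}$, so that $\mathbf c$ and $\tilde{\mathbf c}$ are bounded. If $|x-\tilde x|$ is small, then $Y(x)\mathbf c$ and $Y(x)\tilde{\mathbf c}$ are nearly orthonormal, and the matrix $(\mathbf c,\tilde{\mathbf c})$ has a bounded inverse. Since $B(x)\mathbf c=0$ and $B(x)\tilde{\mathbf c}=O(|x-\tilde x|)$, Eq.~(\ref{gap}) follows. If $|x-\tilde x|$ is not small, it follows from the boundedness of $B$.

Apply Eq.~(\ref{gap}) to $t_+$ and $t_-$, and put $\Sigma=t_+-t_-$. The diagonal entries of $B$, with Eq.~(\ref{order}), give $|t_\pm|+|\eta|\le C\Sigma$. The off-diagonal entries, with Eq.~(\ref{sk}), give $k\le C\Sigma$. One of $|t_\pm|$ is at least $\Sigma/2$, and at that point Eq.~(\ref{close}) gives
\[
G=\sin^2\pi t+O(\mu\Sigma^2)\ge c\Sigma^2\ge c(\eta^2+k^2).
\]

If $G$ were close to $1$, both $t_+$ and $t_*$ would be close to $1/2$ by Eqs.~(\ref{close}) and (\ref{order}). Eq.~(\ref{gap}) would then make $|\sin\pi(t_+-\eta/2)|$ small, which is impossible since $|\eta|\le1/2$. This completes the proof of Eq.~(\ref{key}).

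\emph{End of the proof.} By Eq.~(\ref{key}), $|\eta|+k\le C\rho$ and $\rho\le1/2-c$. Eq.~(\ref{close}) gives $F(0)=G+O(\mu\rho^2)\ge0$, that is, $\Phi(0)\le0$. Since $\Phi$ decreases on $[\tau_{-1},\tau_0]$ and increases on $[\tau_0,\tau_1]$, we obtain $t_-\le0\le t_+$.

For $t=t_\pm$ we have $|t|+\rho\le1-c$, and Eq.~(\ref{close}) gives
\[
c\,\big||t|-\rho\big|\,(|t|+\rho)\le|\sin^2\pi t-\sin^2\pi\rho|
\le C\big[\mu k+\mu^2(|t|+\rho)\big](|t|+\rho).
\]
As $\mu$ is small, it follows that $\big||t|-\rho\big|\le C(\mu k+\mu^2\rho)$. The right side is at most $C\mu\rho$. It is also at most $C/N$, because $k\le CA^{-1/2}$ and $\mu^2\le1/N$. This is Eq.~(\ref{errb}), and Theorem~\ref{main} is proved.

\section{Geometric phases around conical intersections}\label{sGP}

A twofold degeneracy need not carry a geometric phase $\pi$, since a quadratic contact can carry none. The phases found in \cite{GAA} within the GAA, and checked there numerically, therefore call for a result about the exact energy surfaces. The following holds without any restriction to high levels.

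\begin{theorem}\label{cone}
Let $\Delta>0$, and let $g_*>0$ be a root of $K_n^l$. Put $q=g-g_*$. There are nonzero real constants $b_1,b_2$ such that
\begin{equation}\label{coneeq}
E_{n,+}-E_{n,-}=\sqrt{b_1^2(q-\lambda\eta)^2+b_2^2\eta^2}+O(q^2+\eta^2),
\end{equation}
where, with derivatives evaluated at $(g,\epsilon)=(g_*,l)$,
\begin{equation}\label{lambda}
\lambda=\frac{\lambda_1+\lambda_2}{2},\qquad
\lambda_1=-\frac{\partial_\epsilon K_n^\epsilon}{\partial_gK_n^\epsilon},\qquad
\lambda_2=-\frac{\partial_\epsilon (K_m^{-\epsilon})}{\partial_gK_m^{-\epsilon}} .
\end{equation}
\end{theorem}

The denominators are nonzero by (K2) and (K3). Let $\Pi$ project onto the degenerate eigenspace. We first show that $\Pi\dot H\Pi$ is not a multiple of $\Pi$ for any nonzero direction $(\dot g,\dot\epsilon)$.

Suppose that it is, and move along that direction with parameter $s$. Analytic perturbation theory \cite{Kato} gives two analytic orthonormal eigenvectors whose eigenvalues differ by $O(s^2)$. Their Bargmann functions form a single-valued matrix. On circles around $w=\pm1$ this matrix is invertible, and it solves Eq.~(\ref{ode}) at the first eigenvalue up to $O(s^2)$. Hence $M_1$ and $M_2$ equal the identity up to $O(s^2)$.

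Their determinants give $\alpha=n+O(s^2)$ and $\beta=m+O(s^2)$, so $\dot\epsilon=0$. Setting $\alpha=n$ and $\beta=m$ exactly changes $M_1$ only by $O(s^2)$. Eq.~(\ref{log}), which does not require $T\neq0$, then gives $K_n^l=O(s^2)$ at $g=g_*+s\dot g$. The root is simple, so $\dot g=0$, a contradiction.

To find $\lambda$ we use two further known facts. First, along the curves $K_n^\epsilon=0$ and $K_m^{-\epsilon}=0$ there are Juddian eigenvectors $\Psi_1$ and $\Psi_2$, given by real polynomials times $e^{-gz}$ and $e^{gz}$ respectively \cite{LB2015,KRW}. These curves pass through the crossing with slopes $\mathrm dg/\mathrm d\epsilon=\lambda_1,\lambda_2$. Second, at $\epsilon=l$ there is a real symmetric operator $J$, smooth in $g$, which commutes with $H$ and whose square is a polynomial in $H$ \cite{MBB,RBW}. It has no zero modes \cite{Reveal}, and it interchanges $\Psi_1$ and $\Psi_2$ up to factors \cite{RW}.

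In a suitable real basis of the eigenspace, $J$ is thus a multiple of $Z=\operatorname{diag}(1,-1)$. Differentiating $[H,J]=0$ shows that $\Pi\,\partial_gH\,\Pi$ commutes with $Z$. The traceless part of the first-order perturbation is therefore
\[
\tfrac12\big[(b_1q+b_3\eta)Z+b_2\eta X\big],\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $b_1b_2\ne0$ by the preceding argument.

Differentiating the eigenvalue equation along the two Juddian curves shows that $\Psi_j$ is an eigenvector of $(b_1\lambda_j+b_3)Z+b_2X$. Since $\Psi_2$ is proportional to $Z\Psi_1$, it is also an eigenvector of $(b_1\lambda_1+b_3)Z-b_2X$. By addition, it is an eigenvector of $2(b_1\lambda+b_3)Z$. It is not an eigenvector of $Z$, so $b_3=-b_1\lambda$. This proves Theorem~\ref{cone}.

In particular, the two levels always cross with different slopes in $g$, which is the proviso in \cite{Reveal}. At a small fixed detuning the gap is least along the valley $q=\lambda\eta$. The UAA has exactly this valley direction for every $n$. Indeed, by (K3) the quadratic part of $G$ is $\pi^2\eta^2/4$ plus a positive multiple of $(q-\lambda_1\eta)(q-\lambda_2\eta)$.

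For example, take $n=1$ and $l=2$. The crossing lies at $y=3-\delta^2$, and Eq.~(\ref{lambda}) becomes
\[
\lambda=-\frac{y+3}{4g_*(y^2+4y+6)} .
\]
At $\Delta=2.6$ this equals $-0.1453$, in agreement with the tuning reported for that crossing in \cite{Reveal}.

We can now give the geometric phase \cite{Berry} of any level $E_j$. Fix $\Delta>0$ and allow both signs of $\epsilon$. By Section~\ref{sCI}, the degeneracies of this level in the half-plane $g>0$ form the finite set
\[
\mathcal D_j=\big\{(g,\pm l):\ K_n^l=0\ \text{ for some } n,l\ge0 \text{ with } 2n+l\in\{j-1,j\}\big\}.
\]
Since $H$ is real, parallel transport around a loop avoiding $\mathcal D_j$ multiplies the eigenvector by a sign. This defines a homomorphism from the fundamental group of the punctured half-plane to $\{\pm1\}$.

Around a single puncture, the vector $(b_1(q-\lambda\eta),\,b_2\eta)$ winds once. The eigenvector turns through half that angle and changes sign, as in the argument of Herzberg and Longuet-Higgins \cite{HLH}. Small loops around the punctures generate the fundamental group. For every loop $\mathcal C$ in the punctured half-plane we therefore have
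\begin{equation}\label{berry}
\gamma_j(\mathcal C)=\pi\sum_{P\in\mathcal D_j}\operatorname{wind}(\mathcal C,P)\pmod{2\pi}.
\end{equation}
For $\Delta=1$ and $j=5$, the punctures on the line $\epsilon=0$ are at $g^2=(29\pm\sqrt{481})/64$. Eq.~(\ref{berry}) then gives, modulo $2\pi$, the phases of the four trajectories considered in \cite{GAA}.

\section{Conclusion}\label{sEnd}

The exact equation (\ref{B}) accounts for the success of the GAA and shows how to improve it. The detunings enter through sines, and the two directions of tunnelling involve different constraint polynomials, $K_n^\epsilon$ and $K_{n+l}^{-\epsilon}$. These changes lead to the UAA (\ref{uaa}), which retains the exact CIs and has an error that vanishes uniformly at high levels. For such levels it removes the difficulties of the GAA at weak coupling, at non-integer bias and at large qubit splitting. The conical form of the crossings, their valley directions and the geometric phases have been established for all levels.

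Theorem~\ref{main} has two limitations. We have not evaluated its constants, so it gives no numerical guarantee for the lowest pairs, and the $l$ unpaired levels are not treated. It also does not reach $g^2=N$, where the two stationary points on the contour (\ref{oval}) merge. An extension through that point would require estimates of Airy type.

\end{document}
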